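\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\pt}[1]{\langle #1 \rangle}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[A Wagner--Preston Theorem for Adequate Semigroups]{A Wagner--Preston Theorem for\\ Left, Right and Two-Sided Adequate Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Munn's description of free inverse semigroups is known to have an analogue for adequate semigroups. We prove an analogue of the Wagner--Preston theorem. An adequate monoid embeds in a monoid of binary relations, with its unary operations becoming domain and range, if and only if the process of deleting idempotents from products has no cycles. For left adequate monoids exactly one further quasi-identity is needed, and on its own this quasi-identity characterises the left adequate monoids which embed in two-sided Ehresmann monoids. In the finite case the criteria can be tested in polynomial time, and a base set of linear size suffices. We also show that every finite adequate monoid, with or without cycles, embeds in a matrix monoid over a fixed semiring with three elements.
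\end{abstract}

\section{Introduction}

\textit{Adequate}, \textit{left adequate} and \textit{right adequate} semigroups are non-regular relatives of inverse semigroups, due to Fountain \cite{Fountain79}. Their elements need not have inverses, but an element $a$ comes with one or both of two idempotents $a^+$ and $a^*$, which play the parts of $aa^{-1}$ and $a^{-1}a$.

Inverse semigroup theory rests on two concrete descriptions. Munn's theorem \cite{Munn74} describes the free objects by trees, and the Wagner--Preston theorem \cite{Preston54,Wagner52} describes all objects by partial bijections. Kambites \cite{K_free,K_left} extended the first to adequate and to left and right adequate semigroups. The purpose of this paper is to extend the second. Partial maps cannot serve, since they satisfy the identity $ab^+ = (ab)^+a$, which already fails in free left adequate semigroups. The natural target is the monoid $\B_X$ of all binary relations on a set $X$, with $+$ and $*$ interpreted as domain and range, because these monoids satisfy exactly the same identities as adequate monoids \cite{Jackson19,K_free}. So one asks which adequate monoids are monoids of relations.

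For arbitrary semigroups with domain and range operations, the corresponding question has been studied in algebraic logic. Hirsch and Mikul\'as \cite{Hirsch11} proved that the representable algebras have no finite axiomatisation, with or without range. \v{S}emrl \cite{Semrl21} records as open, in both signatures, whether a finite representable algebra must be representable on a finite set. Positive results are known when converse is also available as an operation \cite{Bredikhin77,Hirsch13,Semrl21}, but converse is just what adequate semigroups lack. Even for ample semigroups, which form a small subclass of the adequate ones, embeddability by partial bijections preserving both unary operations is undecidable \cite{Gould05}.

We give a complete answer for left, right and two-sided adequate monoids of any cardinality. In a monoid of relations, deleting a domain element $e$ from a product $uev$ can only enlarge it, so a sequence of such deletions can never lead away from an element and back again. This obstruction is the one exploited in \cite{Hirsch11}; we call a monoid \textit{acyclic} if it does not occur. We prove that \textit{an adequate monoid embeds in some $\B_X$ if and only if it is acyclic}, and that \textit{a left adequate monoid embeds if and only if it is acyclic and satisfies
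$$uve = uv \implies ufve = ufv$$
for all elements $u,v$ and idempotents $e,f$} (Theorems~\ref{thm_left} and~\ref{thm_twosided}). The representation is explicit, and for inverse monoids it restricts to that of Wagner and Preston. For a finite monoid $S$ it needs at most $2|S|$ points, so the question in \cite{Semrl21} has a positive answer throughout these classes.

Our construction also gives information about monoids with cycles. The main result of \cite{K_left} embeds each free left adequate monoid in a two-sided one. We show that an arbitrary left adequate monoid embeds in a two-sided Ehresmann monoid exactly when it satisfies the displayed implication (Theorem~\ref{thm_ehresmann}). We then show that for finite adequate monoids the obstruction of cycles disappears if the Boolean semiring is enlarged by a single element (Theorem~\ref{thm_three}).

We start from Zaretski\u{\i}'s representation of ordered semigroups \cite{Zaretskii59}, in which $a$ relates $x$ to every $y$ below $xa$. That representation sends the identity to the order instead of the diagonal. The main difficulty is to remove the unwanted pairs from the idempotents, and from all of their factors, while leaving enough pairs to witness every product. The use of upward closed sets as points comes from \cite{Bredikhin77,Hirsch13}, and auxiliary points carrying only domain information appear in \cite{HirschSemrl21}.

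The remainder of the article has four sections. Section~\ref{sec_prelim} fixes terminology and establishes the necessary conditions. Section~\ref{sec_main} contains the construction and the representation theorems. Section~\ref{sec_cycles} treats monoids which may have cycles, and Section~\ref{sec_remarks} gives consequences, together with examples showing that the conditions cannot be weakened.

\section{Preliminaries}\label{sec_prelim}

Elements $a$ and $b$ of a monoid $S$ are \textit{$\mathcal{R}^*$-related} if $ua = va \iff ub = vb$ for all $u,v \in S$, and $\mathcal{L}^*$ is the dual relation. The monoid is \textit{left adequate} [\textit{right adequate}] if its idempotents commute and each element $a$ is $\mathcal{R}^*$-related [$\mathcal{L}^*$-related] to an idempotent. That idempotent is then unique, and is written $a^+$ [$a^*$]. The monoid is \textit{adequate} if both conditions hold. We write $E$ for the semilattice of idempotents, with $e \leq f$ meaning $ef = e$. Morphisms are required to preserve the identity and whichever unary operations belong to the class under discussion.

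Everything we prove about left adequate monoids has a dual for right adequate monoids. Results for semigroups follow by adjoining a new identity element.

An \textit{Ehresmann monoid} \cite{Lawson91} is a monoid with two unary operations $+$ and $*$, both retractions onto the same commutative submonoid of idempotents (the \textit{projections}), such that
$$a^+a = a = aa^*, \qquad (ab)^+ = (ab^+)^+, \qquad (ab)^* = (a^*b)^*.$$
Every adequate monoid is Ehresmann. So is $\B_X$, where relations are composed from left to right, and $\rho^+$ and $\rho^*$ are the identity relations on the domain and range of $\rho$. We identify subsets of $X$ with their identity relations. A left adequate or adequate monoid is \textit{representable} if it embeds in some $\B_X$.

The following facts are standard (see \cite{Fountain79,K_free}), and will often be used without comment. They and their duals also hold in Ehresmann monoids, with $e$ and $f$ projections.

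\begin{proposition}\label{prop_basics}
For elements $a,b$ and idempotents $e,f$ of a left adequate monoid,
\begin{itemize}
\item[(i)] $e^+ = e$, \ $a^+a = a$, \ $(ab)^+ = (ab^+)^+$ and $(ea)^+ = ea^+$;
\item[(ii)] $(aeb)^+ \leq (ab)^+ \leq a^+$;
\item[(iii)] if $e \leq f$ then $(ae)^+ \leq (af)^+$.
\end{itemize}
\end{proposition}

The next lemma is where we use the fact that \textit{all} idempotents are fixed by $+$. Its second conclusion appears in \cite{Heath24}.

\begin{lemma}\label{lem_insert}
Let $S$ be left adequate and suppose $ab \in E$. Then $bab^+ \in E$, and $aeb \in E$ for every $e \in E$.
\end{lemma}
\begin{proof}
We have $ab = (ab)^+ = (ab^+)^+$, so $abab^+ = ab^+$. Putting $m = bab^+$, it follows that $am = ab^+$ and $m^2 = babab^+ = m$. Since $eb = b^+eb$ and idempotents commute,
$$(aeb)^2 = aemeb = ameb = ab^+eb = aeb. \qedhere$$
\end{proof}

\begin{definition}[Cycles and the range condition]
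Let $S$ be left adequate. We write $\preceq$ for the transitive closure of the relation
$$\{ (uev, uv) \mid u,v \in S,\ e \in E \},$$
and call $S$ \textit{acyclic} if $\preceq$ is antisymmetric. We say that $S$ satisfies the \textit{range condition} if $uve = uv$ implies $ufve = ufv$ for all $u,v \in S$ and $e,f \in E$.
\end{definition}

The relation $\preceq$ is a preorder compatible with multiplication. By Proposition~\ref{prop_basics}, $a \preceq b$ implies $a^+ \leq b^+$, and in the two-sided case also $a^* \leq b^*$. The range condition says precisely that if $a \preceq b$ and $be = b$ then $ae = a$.

\begin{proposition}\label{prop_necessary}
Let $S$ be left adequate. Every morphism from $S$ to $\B_X$ takes $\preceq$ into inclusion; in particular, if $S$ is representable then it is acyclic. If $S$ embeds in an Ehresmann monoid then it satisfies the range condition.
\end{proposition}
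\begin{proof}
Idempotents of $S$ are fixed by $+$, so are mapped to projections. In $\B_X$ we have $uev \subseteq uv$ for every projection $e$. In an Ehresmann monoid, $uve = uv$ gives $(ufv)^* \leq (uv)^* \leq e$, and hence $ufve = ufv$.
\end{proof}

\begin{lemma}\label{lem_pull}
Let $S$ be a left adequate monoid satisfying the range condition, and let $e \in E$. If $abe = ab$ then $a(be)^+ = ab^+$.
\end{lemma}
\begin{proof}
Put $f = (be)^+$. The range condition gives $afb = afbe = abe = ab$. Since $b \mathrel{\mathcal{R}^*} b^+$ we obtain $afb^+ = ab^+$, and $fb^+ = f$.
\end{proof}

\section{Adequate Monoids of Relations}\label{sec_main}

Throughout this section $S$ is a left adequate monoid. We first show how a suitable action of $S$ by maps can be converted into an action by relations, and then exhibit the actions we need.

\begin{definition}[Frames]
A \textit{frame} for $S$ is a set $X$ of \textit{points}, with a preorder $\preceq$ and a right action of $S$ by order-preserving maps, such that for all $x,y \in X$, $a \in S$ and $e \in E$:
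\begin{itemize}
\item[(F1)] $xe \preceq x$;
\item[(F2)] if $y \preceq x$ and $xe = x$ then $ye = y$;
\item[(F3)] if $xa^+ = x$ and $xae = xa$ then $x(ae)^+ = x$.
\end{itemize}
For a point $x$ we put $A(x) = \{ a \in S \mid xa^+ = x \}$.
\end{definition}

The set $A(x)$ will consist of the elements whose domain contains $x$. Whether $a \in A(x)$ depends only on $a^+$, and an idempotent lies in $A(x)$ exactly when it fixes $x$.

\begin{lemma}\label{lem_A}
In any frame, with $e \in E$:
\begin{itemize}
\item[(i)] if $y \preceq x$ then $A(x) \subseteq A(y)$;
\item[(ii)] if $a \in A(x)$ and $q \in A(xa)$ then $aq \in A(x)$;
\item[(iii)] if $aeq \in A(x)$ then $aq \in A(x)$;
\item[(iv)] if $e, q \in A(x)$ then $eq \in A(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is (F2), part (ii) is (F3) applied to $q^+$, and (iv) is a case of (ii). Part (iii) follows from Proposition~\ref{prop_basics}(ii), since an idempotent above one which fixes $x$ also fixes $x$.
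\end{proof}

For infinite monoids we need a mild closure property. Given $b \in S$ and a point $z$, let
$$D(b,z) = \{ (bq)^+ \mid q \in A(z) \}.$$
This set is non-empty and downward directed, because if $q,p \in A(z)$ then $q^+p \in A(z)$, and $(bq^+p)^+$ lies below both $(bq)^+$ and $(bp)^+$.

\begin{definition}[Limits]
Let $D \subseteq E$ be non-empty and downward directed. A point $w$ is a \textit{limit of $x$ along $D$} if for all $c \in S$ and $y \in X$:
\begin{itemize}
\item[(L1)] $y \preceq wc$ if and only if $y \preceq xdc$ for all $d \in D$;
\item[(L2)] if $c \in A(w)$ then $c \in A(xd)$ for some $d \in D$;
\item[(L3)] if $xdc = y$ for all sufficiently small $d \in D$, then $wc = y$.
\end{itemize}
A frame is \textit{complete} if every point has a limit along every set $D(b,z)$.
\end{definition}

If $D$ has a least element $d$ then $xd$ is a limit. So a frame is complete whenever each point has a least idempotent fixing it, and in particular whenever $S$ is finite.

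We can now define the relations.

\begin{definition}[Edges]
A pair of points $(x,y)$ is a \textit{weak $a$-edge} if
$$y \preceq xa \quad \text{and} \quad aA(y) \subseteq A(x).$$
It is an \textit{$a$-edge} if in addition
\begin{equation}\label{eq_return}
yq = x \quad \text{whenever } q \in A(y) \text{ and } aq \in E.
\end{equation}
We write $\wh{a}$ for the set of $a$-edges.
\end{definition}

Condition \eqref{eq_return} expresses the fact that a path labelled by an idempotent must return to its starting point.

\begin{lemma}\label{lem_domain}
If $a \in A(x)$ then $(x,xa) \in \wh{a}$. The domain of $\wh{a}$ is $\{ x \mid a \in A(x) \}$, and for $e \in E$ we have $\wh{e} = \{ (x,x) \mid xe = x \}$.
\end{lemma}
\begin{proof}
Let $a \in A(x)$ and $q \in A(xa)$. Then $aq \in A(x)$ by Lemma~\ref{lem_A}(ii), and if $aq \in E$ this means that $xaq = x$. So $(x,xa) \in \wh{a}$. Conversely, if $(x,y) \in \wh{a}$ then taking $q = 1$ shows that $a \in A(x)$, and also that $y = x$ if $a \in E$.
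\end{proof}

\begin{lemma}\label{lem_compose}
If $(x,y) \in \wh{a}$ and $(y,z) \in \wh{b}$ then $(x,z) \in \wh{ab}$.
\end{lemma}
\begin{proof}
We have $z \preceq yb \preceq xab$ and $abA(z) \subseteq aA(y) \subseteq A(x)$, so $(x,z)$ is a weak $ab$-edge. Suppose $q \in A(z)$ and $abq \in E$, and put $c = bq$. Then $c \in A(y)$ and $ac \in E$, so $yc = x$.

Now $zq \preceq ybq = x$, so the idempotent $ac$ lies in $A(x) \subseteq A(zq)$. Hence $zqac = zq$, and $qac \in A(z)$ by Lemma~\ref{lem_A}(ii). It follows that $p = qac^+$ lies in $A(z)$. Moreover $bp = cac^+$ is idempotent by Lemma~\ref{lem_insert}. Applying \eqref{eq_return} to the edge $(y,z)$ gives $zp = y$, and so
$$x = yc = zpc = zqac = zq. \qedhere$$
\end{proof}

To factorise edges we need a way to repair a weak edge for which \eqref{eq_return} fails.

\begin{lemma}\label{lem_repair}
Let $(w,z)$ be a weak $b$-edge. If $q \in A(z)$ and $bq \in E$, then $zq \preceq w$ and $(zq,z) \in \wh{b}$. Whether or not such a $q$ exists, $z$ lies in the range of $\wh{b}$.
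\end{lemma}
\begin{proof}
Put $y = zq$. The idempotent $bq$ lies in $A(w)$, so $y \preceq wbq = w$, and hence $bA(z) \subseteq A(w) \subseteq A(y)$. In particular $bq \in A(zq)$, so $qbq \in A(z)$. Thus $qbq^+$, which is idempotent by Lemma~\ref{lem_insert}, fixes $z$, and we have
$$z = ybq^+ \preceq yb.$$
So $(y,z)$ is a weak $b$-edge. Suppose $p \in A(z)$ and $bp \in E$. Then $q^+p \in A(z)$, so $bq^+p \in A(y)$, and $bq^+p$ is idempotent by Lemma~\ref{lem_insert}. Therefore $zp = ybq^+p = y$, as required.

If there is no such $q$ then \eqref{eq_return} is vacuous for $(w,z)$, which is therefore itself a $b$-edge.
\end{proof}

\begin{lemma}\label{lem_factor}
Let $(x,z) \in \wh{ab}$, and let $w$ be a limit of $xa$ along $D(b,z)$.
\begin{itemize}
\item[(i)] If no $q \in A(z)$ satisfies $bq \in E$, then $(x,w) \in \wh{a}$ and $(w,z) \in \wh{b}$.
\item[(ii)] If $q \in A(z)$ and $bq \in E$, then $(x,zq) \in \wh{a}$ and $(zq,z) \in \wh{b}$.
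\end{itemize}
\end{lemma}
\begin{proof}
Write $D = D(b,z)$, and consider any $d = (br)^+ \in D$, where $r \in A(z)$. Since $abr \in A(x)$ we have $ad \in A(x)$. Also
$$z = zr^+ \preceq xabr^+ = xadbr^+ \preceq xadb.$$
As this holds for all $d$, (L1) gives $z \preceq wb$. Again by (L1) we have $w \preceq xad \preceq xa$, so $wd = w$ by (F2); that is, $br \in A(w)$. Thus $(w,z)$ is a weak $b$-edge.

In case (i) it is a $b$-edge. Let $p \in A(w)$. By (L2) and Lemma~\ref{lem_A}(i), for all sufficiently small $d \in D$ we have $p \in A(xad)$, and hence $adp \in A(x)$. So $ap \in A(x)$ by Lemma~\ref{lem_A}(iii). If $ap \in E$ then $adp \in E$ by Lemma~\ref{lem_insert}, so $xadp = x$ for all sufficiently small $d$, and (L3) gives $wp = x$. Hence $(x,w) \in \wh{a}$.

In case (ii), Lemma~\ref{lem_repair} shows that $(zq,z) \in \wh{b}$ and $zq \preceq w \preceq xa$. Let $p \in A(zq)$. Then $qp \in A(z)$, so $a(bq)p \in A(x)$, and since $bq \in E$ we get $ap \in A(x)$. If $ap \in E$ then $a(bq)p \in E$ by Lemma~\ref{lem_insert}, so \eqref{eq_return} for the edge $(x,z)$ gives $zqp = x$. Hence $(x,zq) \in \wh{a}$.
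\end{proof}

Lemmas~\ref{lem_domain}, \ref{lem_compose} and~\ref{lem_factor} together prove the following.

\begin{proposition}\label{prop_morphism}
If $X$ is a complete frame then $a \mapsto \wh{a}$ is a morphism from $S$ to $\B_X$, preserving multiplication, $+$ and the identity.
\end{proposition}

It remains to find complete frames. Suppose $S$ satisfies the range condition. Then $S$ itself, with right multiplication and the preorder $\preceq$, is a frame: (F1) is clear, (F2) is the range condition, and (F3) follows from Lemma~\ref{lem_pull}. If $S$ is finite then this frame is complete.

In general we use \textit{filters}, that is, non-empty subsets of $S$ which are upward closed and downward directed under $\preceq$. Let $F(S)$ be the set of filters, with $y \preceq x$ meaning $y \supseteq x$, and let $xa$ be the upward closure of $\{ sa \mid s \in x \}$. This is an action by order-preserving maps. Writing $\pt{s}$ for the upward closure of $\{s\}$, we have $\pt{s}a = \pt{sa}$, and $\pt{s} \preceq \pt{t}$ exactly if $s \preceq t$.

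\begin{lemma}\label{lem_filters}
If $S$ satisfies the range condition then $F(S)$ is a complete frame. For $s \in S$ and $e \in E$ we have $\pt{s}e = \pt{s}$ if and only if $se = s$.
\end{lemma}
\begin{proof}
Since $se \preceq s$ we have $xe \supseteq x$, which is (F1). We claim that $xe = x$ if and only if $x$ contains an element $t$ with $te = t$. If $xe = x$ then $se$ is such an element, for any $s \in x$. Conversely, given $t$ and any $s \in x$, choose $r \in x$ below both. The range condition gives $r = re \preceq se$, so $se \in x$, and thus $xe \subseteq x$. The claim immediately gives (F2), and with the range condition it gives the last statement of the lemma.

Suppose $xa^+ = x$ and $xae = xa$. By the claim and the range condition, any sufficiently small $s \in x$ satisfies $sa^+ = s$ and $sae = sa$. Then $s(ae)^+ = s$ by Lemma~\ref{lem_pull}, so $x(ae)^+ = x$, proving (F3).

Finally, if $D \subseteq E$ is non-empty and downward directed then $w = \bigcup_{d \in D} xd$ is a directed union of filters, so is a filter, and $wc = \bigcup_{d \in D} xdc$ for all $c$. This gives (L1) and (L3), while (L2) follows from the claim.
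\end{proof}

We can now prove the two representation theorems.

\begin{theorem}\label{thm_left}
A left adequate monoid $S$ is representable if and only if it is acyclic and satisfies the range condition. If $S$ is finite and representable then it embeds in $\B_X$ with $|X| = |S|$.

More precisely, if $S$ satisfies the range condition then, in the frame $F(S)$, we have $\wh{a} \subseteq \wh{b}$ if and only if $a \preceq b$.
\end{theorem}
\begin{proof}
The conditions are necessary by Proposition~\ref{prop_necessary}. Assume the range condition. By Lemma~\ref{lem_filters} and Proposition~\ref{prop_morphism}, the map $a \mapsto \wh{a}$ is a morphism, so $a \preceq b$ implies $\wh{a} \subseteq \wh{b}$. Conversely, $(\pt{a^+}, \pt{a}) \in \wh{a}$ by Lemma~\ref{lem_domain}, and if this pair lies in $\wh{b}$ then $a \preceq a^+b \preceq b$. So the morphism is injective when $S$ is acyclic. For finite $S$ the same argument applies to the frame $S$.
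\end{proof}

\begin{theorem}\label{thm_twosided}
An adequate monoid $S$ is representable if and only if it is acyclic, and in that case it embeds in $\B_X$ with $|X| = |S| + |E|$.

More precisely, every adequate monoid has a morphism $a \mapsto \wh{a}$ to such a $\B_X$, preserving both $+$ and $*$, for which $\wh{a} \subseteq \wh{b}$ if and only if $a \preceq b$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop_necessary} it suffices to prove the second statement. Let $X = S \cup \ol{E}$, where $\ol{E} = \{ \ol{e} \mid e \in E \}$ is a disjoint copy of $E$. Let $S$ act on itself by right multiplication, and put $\ol{e}\,a = \ol{(ea)^*}$ and $\ol{e}^{\,*} = e$. This defines an action, and for every point $x$ we have
$$(xa)^* = (x^*a)^*, \qquad xe = x \iff x^* \leq e.$$
Extend $\preceq$ from $S$ to $X$ by declaring that $x \preceq \ol{e}$ exactly when $x^* \leq e$; no point of $\ol{E}$ lies below a point of $S$. Then $x \preceq y$ always implies $x^* \leq y^*$. It follows that $\preceq$ is a preorder preserved by the action, and that (F1) and (F2) hold. If $xa^+ = x$ and $xae = xa$ then $(x^*a)^* \leq e$, so $x^*ae = x^*a$. Applying $+$ gives $x^*(ae)^+ = x^*a^+ = x^*$, which proves (F3). Since $x^*$ is the least idempotent fixing $x$, the frame is complete.

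By Proposition~\ref{prop_morphism} we obtain a map preserving multiplication, $+$ and the identity. As in the previous proof, the pair $(a^+,a)$ shows that $\wh{a} \subseteq \wh{b}$ if and only if $a \preceq b$.

It remains to show that the range of $\wh{a}$ is $\{ y \mid y^* \leq a^* \}$. If $(x,y) \in \wh{a}$ then $y^* \leq (xa)^* \leq a^*$. Conversely, suppose $y^* \leq a^*$, and put $e = (ay^*)^+$ and $w = \ol{e}$. Then
$$y^* = (ay^*)^* = (eay^*)^* \leq (ea)^*,$$
so $y \preceq wa$. If $q \in A(y)$ then $y^* \leq q^+$, so $e \leq (aq)^+$ and $aq \in A(w)$. Thus $(w,y)$ is a weak $a$-edge, and $y$ lies in the range of $\wh{a}$ by Lemma~\ref{lem_repair}.
\end{proof}

\section{Monoids with Cycles}\label{sec_cycles}

When $S$ has cycles the morphisms above are not injective. In this section we give two ways to recover the information they lose. The first explains the meaning of the range condition on its own.

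\begin{theorem}\label{thm_ehresmann}
A left adequate monoid embeds in an Ehresmann monoid, preserving multiplication, $+$ and the identity, if and only if it satisfies the range condition.
\end{theorem}
\begin{proof}
Necessity is part of Proposition~\ref{prop_necessary}. Assume the range condition and work in the frame $X = F(S)$. Since $\pt{c}$ lies in the range of $\wh{c}$, Lemma~\ref{lem_filters} shows that for $c \in S$ and $h \in E$,
\begin{equation}\label{eq_range}
\text{the range of } \wh{c} \text{ is contained in } \wh{h} \iff ch = c.
\end{equation}

A \textit{string} is a formal expression $\sigma = g_0s_1g_1 \dots s_ng_n$, where $n \geq 0$, the $g_j$ are subsets of $X$, and the \textit{letters} $s_j$ are elements of $S$. Strings form a monoid under concatenation, with adjacent subsets replaced by their intersection. A \textit{path} of $\sigma$ is a sequence $x_0, \dots, x_n$ with each $x_j \in g_j$ and each $(x_{j-1},x_j) \in \wh{s_j}$. Let $\wh{\sigma}$ be the relation consisting of the pairs of endpoints of paths. Let $T$ be the quotient of the monoid of strings by the following relations:
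\begin{itemize}
\item[(a)] $\sigma = \tau$, whenever $\sigma$ and $\tau$ have the same letters and the same paths;
\item[(b)] $XeX = \wh{e}$, for $e \in E$;
\item[(c)] $XaXbX = X(ab)X$, for $a,b \in S$.
\end{itemize}
The map $\sigma \mapsto \wh{\sigma}$ induces a monoid morphism from $T$ to $\B_X$. Define $\sigma^+$ and $\sigma^*$ to be the domain and range of $\wh{\sigma}$, regarded as strings with no letters. Then $T$ is an Ehresmann monoid: we have $\sigma^+\sigma = \sigma = \sigma\sigma^*$ by (a), and the other axioms are inherited from $\B_X$. By (b) and (c), $s \mapsto XsX$ is a morphism from $S$ to $T$. We must show that it is injective.

Call a string \textit{special} if it has the form $\wh{e_0}s_1\wh{e_1} \dots s_n\wh{e_n}$ with all $e_j \in E$, and define its \textit{value} to be $e_0s_1e_1 \dots s_ne_n \in S$. This makes sense because $e \mapsto \wh{e}$ is injective on $E$. We shall use the following observation.
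\begin{itemize}
\item[($\dagger$)] If $h \in E$ and every path of a special string has $x_j \in \wh{h}$, then replacing $e_j$ by $e_jh$ changes neither the paths nor the value.
\end{itemize}
Indeed, split the value as $uv$ immediately after $e_j$. The points $x_j$ form the range of $\wh{uv^+}$, so $uv^+h = uv^+$ by \eqref{eq_range}, whence $uhv = uv$.

Say that a string \textit{denotes} $s$ if it has the same letters and paths as a special string of value $s$. Clearly $XsX$ denotes $s$. If $XtX$ denotes $s$ then $s = e_0te_1$ and $\wh{s} = \wh{t}$, so $t \preceq s$ by Theorem~\ref{thm_left}. Then $t^+ \leq s^+ \leq e_0$, and $te_1 = t$ by the range condition, so $t = s$. It therefore suffices to show that the property of denoting $s$ is preserved when a relation is applied, in either direction, within a string.

For (a) this is immediate. Applying (b) from left to right deletes a repeated point from each path, and in the special string we replace the letter $e$ and its two neighbours by their product. For the reverse direction, all paths pass through $\wh{e}$ at the relevant position, so ($\dagger$) allows us to insert the letter $e$ in the special string without changing its value. To apply (c) from right to left, we split the letter in the special string in the same way, placing $\wh{1} = X$ in the new gap.

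For the remaining case, let $\sigma$ denote $s$ by means of a special string $\tau$, and suppose that $g_i = X$ lies between letters $a$ and $b$ of $\sigma$. It is enough to show that $\tau$ can be chosen with $e_i = 1$, since we may then merge $a$ and $b$ in both strings. Put $e = e_i$ and write
$$s = uaebv, \qquad u = e_0s_1 \dots e_{i-1}, \qquad v = e_{i+1}s_{i+2} \dots e_n.$$
By ($\dagger$) we may assume that $u(aebv)^+ = u$. Let $c = uaebv^+$, $x = \pt{u}$ and $z = \pt{c}$. By Lemma~\ref{lem_domain}, $(x,z) \in \wh{aebv^+} \subseteq \wh{ab}$. Since $x$ is in the range of $\wh{u}$ and $z$ is in the domain of $\wh{v}$, some path of $\tau$ has $x_{i-1} = x$ and $x_{i+1} = z$. This is also a path of $\sigma$. As $g_i = X$, it remains one if $x_i$ is replaced by any point $y$ with $(x,y) \in \wh{a}$ and $(y,z) \in \wh{b}$. Hence every such $y$ is fixed by $e$.

Notice also that any $q \in A(z)$ satisfies $cq^+ = c$. So for any one such $q$, ($\dagger$) lets us arrange that $e_{i+1} \leq q^+$. We now consider the two cases of Lemma~\ref{lem_factor}.

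In case (i), the limit $w$ is fixed by $e$. By (L2) we have $uade = uad$ for some $d = (bq)^+$ with $q \in A(z)$. Arrange that $e_{i+1} \leq q^+$, and let $\tau'$ be obtained from $\tau$ by replacing $e_i$ with $1$. In every path of $\tau'$ the point $x_i$ lies in the range of $\wh{uad}$, and so in $\wh{e}$. By ($\dagger$), $\tau'$ has the same paths and value as $\tau$.

In case (ii), take $q \in A(z)$ with $bq \in E$, and arrange that $e_{i+1} \leq q^+$. Two applications of Lemma~\ref{lem_insert} show that $h = qebq^+$ is idempotent. Since $bq = (bq^+)^+$ we have
$$bq^+h = (bq)ebq^+ = e(bq)bq^+ = ebq^+,$$
and hence $ebe_{i+1} = bhe_{i+1}$. So replacing $e_i$ by $1$ and $e_{i+1}$ by $he_{i+1}$ changes neither the value nor the paths. This completes the proof.
\end{proof}

Our second construction attaches a parity to each edge. Let $K = \{0,1,2\}$ be the quotient of the semiring of natural numbers whose three classes are zero, the odd numbers and the positive even numbers. For a square matrix $M$ over $K$, let $M^+$ [$M^*$] be the diagonal matrix with $1$ in the positions of the non-zero rows [columns] of $M$, and $0$ elsewhere. Taking supports is a morphism from $M_n(K)$ to a monoid of relations, and it follows that these operations make $M_n(K)$ an Ehresmann monoid.

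\begin{theorem}\label{thm_three}
Every finite adequate monoid $S$ embeds in $M_n(K)$, preserving both $+$ and $*$, with $n = |S| + |E|$. Every finite left adequate monoid satisfying the range condition embeds in $M_n(K)$, preserving $+$, with $n = |S|$.
\end{theorem}
\begin{proof}
Let $X$ be the frame $S \cup \ol{E}$ in the first case, and $S$ in the second. Extend the action linearly to the vector space $V$ with basis $X$ over the two-element field $\mathbb{F}_2$. We diagonalise the idempotents by the usual M\"obius inversion (compare \cite{Solomon67,Stein17}), putting
$$[x] = x \prod_{e \in E,\ xe \neq x} (1+e) \ \in V.$$
Then $[x]e = [x]$ if $xe = x$, and $[x]e = 0$ otherwise. Moreover, $[x]$ is the sum of $x$ and some points of $xE$, each fixed by strictly more idempotents than $x$. So if $Z \subseteq X$ is closed under the action of $E$, the vectors $[z]$ with $z \in Z$ form a basis for the span of $Z$. Define matrices $M_a$ over $\mathbb{F}_2$ by
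$$[x]a = \sum_{y \in X} M_a(x,y)\,[y].$$
Then $M_{ab} = M_aM_b$. The map $a \mapsto M_a$ is injective, since $S$ acts faithfully on $X$. For $e \in E$ the matrix $M_e$ is diagonal with support $\wh{e}$.

We claim that $M_a(x,y) = 1$ implies $(x,y) \in \wh{a}$. Since $[x]a$ lies in the span of $xEaE$, we have $y = xgah$ for some $g,h \in E$, and so $y \preceq xa$. If $q \in A(y)$ then $[y]$ occurs in $[x]aq^+ = [x](aq)^+aq^+$. Hence $[x](aq)^+ \neq 0$, that is, $aq \in A(x)$. So $(x,y)$ is a weak $a$-edge. Suppose further that $aq \in E$. Then $k = g(ahq)$ is idempotent by Lemma~\ref{lem_insert}, and $yq = xk$. Thus $k \in A(yq)$, so $qk \in A(y)$, and therefore $aqk \in A(x)$. Since $aqk$ is an idempotent below $k$, we obtain $x = xk = yq$. This proves the claim.

Now $K$ embeds in the product of the Boolean semiring and $\mathbb{F}_2$, by $0 \mapsto (0,0)$, $1 \mapsto (1,1)$ and $2 \mapsto (1,0)$. By the claim, each pair $(\wh{a}, M_a)$ determines a matrix $N_a$ over $K$, and $a \mapsto N_a$ is an injective monoid morphism. The support of $N_a$ is $\wh{a}$, and $N_e$ is diagonal with entries $0$ and $1$ for $e \in E$. Since $a \mapsto \wh{a}$ preserves the relevant unary operations, so does $a \mapsto N_a$.
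\end{proof}

\section{Remarks and Consequences}\label{sec_remarks}

We begin with the classical case. Suppose $S$ is inverse, and $(x,y) \in \wh{a}$ with $x,y \in S$. Since $y \preceq xa$ we have $a^{-1} \in A(y)$, so \eqref{eq_return} gives $ya^{-1} = x$, whence $y = xa$. Thus the restriction of $\wh{a}$ to $S$ is the partial bijection $x \mapsto xa$ with domain $Saa^{-1}$, which is the Wagner--Preston representation.

Many familiar adequate monoids are acyclic. If $ab^+ = (ab)^+a$ holds identically then $\preceq$ is the natural partial order. In the free adequate monoids of \cite{K_free}, $a \preceq b$ yields a morphism from the tree $b$ to the tree $a$, and pruned trees with morphisms in both directions are isomorphic. Also, the morphism of Theorem~\ref{thm_twosided} separates idempotents, so an adequate monoid with no non-trivial idempotent-separating congruence is representable. In general the image of that morphism is the greatest representable quotient of $S$.

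For a finite monoid, $\preceq$ is the transitive closure of a relation which can be listed in cubic time, and the range condition involves four variables. So Theorems~\ref{thm_left} and~\ref{thm_twosided} yield the following.

\begin{theorem}
It is decidable in polynomial time, from its multiplication table, whether a finite left, right or two-sided adequate monoid $S$ is representable. If it is, then it is representable on a set of at most $2|S|$ points.
\end{theorem}

Following Stokes \cite{Stokes21}, call a partial order $\sqsubseteq$ on an Ehresmann monoid an \textit{Ehresmann order} if it is compatible with multiplication, $+$ and $*$, and the elements below $1$ are exactly the projections. Such an order agrees with $\leq$ on projections. Inclusion is always an Ehresmann order on a monoid of relations, and for adequate monoids there are no others.

\begin{theorem}
Every Ehresmann order on an adequate monoid is the order of inclusion in some representation.
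\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm_twosided}, with $\sqsubseteq$ as the preorder on the points of $S$, gives a morphism for which $\wh{a} \subseteq \wh{b}$ implies $a \sqsubseteq b$. Conversely, let $a \sqsubseteq b$. Then $xa$ lies below $xb$ for every point $x$, and $(aq)^+ \leq (bq)^+$ for every $q$. If $bq \in E$ then $aq \sqsubseteq 1$, so $aq \in E$. Hence every $a$-edge is a $b$-edge.
\end{proof}

Next we show that the conditions in our theorems cannot be simplified. We turn a small category into a monoid by adjoining a zero, as the value of all undefined products, and then an identity. The following argument follows the method of \cite{Hirsch11}.

\begin{theorem}
The representable adequate [left adequate] monoids are not defined by any finite set of first-order axioms.
\end{theorem}
\begin{proof}
For $n \geq 2$ consider the category with objects $s$, $t$ and $o_k$, for $k \in \mathbb{Z}/n\mathbb{Z}$, and the following non-identity arrows: an idempotent loop $e_k$ at $o_k$; arrows $a_k$ and $a_ke_k$ from $s$ to $o_k$; arrows $b_k$ and $e_kb_k$ from $o_k$ to $t$; and arrows $m_k$ from $s$ to $t$. Composition is determined by
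$$a_ke_kb_k = m_k, \qquad a_kb_k = m_{k+1}.$$
Let $C_n$ be the resulting monoid. Its idempotents commute. For a non-idempotent arrow $c$, let $c^+$ be $e_k$ if $c = e_kb_k$, and the identity at the source of $c$ otherwise. Then $c^+c = c$, and right multiplication by $c$ is injective on $C_nc^+$; the only non-trivial case is $c = b_k$, where this says that $m_k \neq m_{k+1}$. So $C_n$ is left adequate, and by symmetry adequate.

The pairs $(uev,uv)$ with distinct entries are pairs with first entry $0$, strictly increasing pairs of idempotents, and the pairs $(a_ke_k,a_k)$, $(e_kb_k,b_k)$ and $(m_k,m_{k+1})$. So $C_n$ has a cycle of length $n$ but no shorter one.

The absence of cycles of length at most $N$ is a first-order condition. By compactness and Theorem~\ref{thm_twosided} [Theorem~\ref{thm_left}], a finite axiomatisation would follow from adequacy [left adequacy and the range condition] together with this condition for some $N$. It would then hold in $C_n$ for $n > N$, although $C_n$ is not representable.
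\end{proof}

The range condition does not follow from acyclicity. Take the category generated by arrows $a : s \to o$ and $b : o \to t$ and idempotent loops $f$ at $o$ and $e$ at $t$, subject to the relation $abe = ab$. The same checks show that the resulting monoid is left adequate and acyclic. But $afbe \neq afb$, so in contrast to the free objects of \cite{K_left}, this monoid embeds in no Ehresmann monoid, and in particular in no adequate one.

The proof of Theorem~\ref{thm_twosided} makes no use of cancellation, so it applies to every Ehresmann monoid in which all idempotents are projections. Some such hypothesis is needed. Any monoid becomes Ehresmann on putting $a^+ = a^* = 1$ for all $a$, and deleting a projection from a product then has no effect. In a representation every relation has full domain and range, so $bc = 1$ forces $c$ to be the converse of $b$. Hence a monoid in which some element has two right inverses is not representable in this way.

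Two questions remain. We have proved Theorem~\ref{thm_three} only for finite monoids, and it would be interesting to find an equally concrete model for infinite adequate monoids with cycles. Also, we do not claim that the monoid constructed in Theorem~\ref{thm_ehresmann} is adequate, and we leave open the characterisation of those left adequate monoids which embed in adequate ones.

\end{document}
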